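\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\BBC}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ave}{\mathbf{A}}
\newcommand{\Har}{\mathbf{H}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Harmonic Mean Shrinkage for General Covariance:\\
Exact Error and Sharp Thresholds}
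\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting a high-dimensional sample in half and taking the harmonic mean of the
two sample covariance matrices is known to reduce operator norm error when the
data are Gaussian and the population covariance is close to a multiple of the
identity. We compute the limiting error for every population covariance, for
data generated from i.i.d.\ variables with a finite fourth moment. We show that,
whatever the covariance, two equal halves are optimal among all partitions of
the sample. The harmonic mean strictly improves on the arithmetic mean whenever
the condition number is at most $(3+\sqrt5)/2$, the square of the golden ratio,
and also whenever the effective rank is at least half the dimension. These
statements hold for every ratio of dimension to sample size in $(0,1/2)$, and
neither constant can be improved. For each fixed ratio we determine the exact
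condition number threshold. In the spiked model, the harmonic mean has the
smaller error precisely when the spike is smaller than $2$.
\end{abstract}

\section{Introduction} \label{sec:intro}

A collection of covariance matrices can be averaged in many ways, and different
geometries on the positive definite cone lead to different estimators
\cite{Sch16}. When the dimension $p$ is comparable to the number of observations
$T$, the choice affects the estimation error at leading order. Lodhia
\cite{Lod19} found the limiting spectrum of the harmonic mean of independent
complex Wishart matrices, and observed that this mean can be closer to the
identity in operator norm than the arithmetic mean is. Lodhia, Levin and Levina
\cite{LLL22} extended the result to real Gaussian data and recast it as a
statement about data splitting. Suppose that the population covariance $\Sigma$
is the identity and that $p/T$ converges to $\Gamma\in(0,1/2)$ at rate
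$O(p^{-2})$. Their Theorem~1 says that, among partitions of the sample into equal
parts, the error of the harmonic mean is smallest for two parts. Its limit is
then $2\sqrt{\Gamma(1-\Gamma)}$, against $\Gamma+2\sqrt\Gamma$ for the arithmetic
mean.

Much less is known when $\Sigma$ is not the identity. Submultiplicativity of the
norm shows that the improvement persists if the condition number of $\Sigma$
stays below
\begin{equation}\label{eq:old}
\frac{2+\sqrt\Gamma}{2\sqrt{1-\Gamma}},
\end{equation}
see \cite[Corollary 2.1.1]{Lod19} and \cite[Proposition 3]{LLL22}. This bound is
about $1.44$ at $\Gamma=1/4$, is always less than $2$, and tends to $1$ as
$\Gamma\to0$. To our knowledge it is the best available, although the simulations
in \cite{LLL22} show an improvement well beyond it. The role of the population
spectrum and the extension to non-Gaussian data are left open in \cite{Lod19},
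and unequal partitions are set aside in \cite{LLL22}. Unequal splits have been
studied for the related problem of averaging regression estimates \cite{DS21}.

The error of the arithmetic mean, that is, of the pooled sample covariance, is
well understood. Koltchinskii and Lounici \cite{KL17} determined its order in
terms of the effective rank $\Tr\Sigma/\|\Sigma\|$. Han \cite{Han22} gave an upper
bound with exact constants, and Bandeira, Cipolloni, Schr\"oder and van Handel
\cite{BCSH24} proved the matching lower bound in the spiked model. For Gaussian
data with general $\Sigma$, exact expressions follow from \cite{BCSH24} and the
variational formulas of Parmaks{\i}z and van Handel \cite{PH25}, and have also
been obtained by Stojnic \cite{Sto26}. We rederive the error of the arithmetic
mean, with no claim of novelty, in a form suited to comparison. Our passage from
random matrices to free probability rests on \cite{BCSH24,BH24,HT05}.

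In this paper we remove the restrictions on the covariance, the partition and the
rate of convergence, and we replace normality by a fourth moment condition. The
errors of both means turn out to be minima of one-variable functions that share
a factor depending on $\Sigma$. As a result, the comparison between them can be
carried out exactly. In particular, the bound \eqref{eq:old} can be replaced by
$(3+\sqrt5)/2\approx2.618$, which is the best constant valid for all $\Gamma$.

Section~\ref{sec:setup} describes the model. Section~\ref{sec:error} computes the
limiting error and shows that halving the sample is optimal.
Section~\ref{sec:compare} gives the sharp conditions for improvement over the
arithmetic mean. Section~\ref{sec:spike} treats the spiked model, and
Section~\ref{sec:discussion} summarizes the results and their limits. Technical
proofs are collected in two appendices.

\section{Problem Setup} \label{sec:setup}

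We write $\Id$ for the identity matrix, $\|\cdot\|$ for the operator norm,
$\preceq$ for the positive semidefinite order and $\tr=p^{-1}\Tr$ for the
normalized trace. The spectrum of a self-adjoint operator $M$ is $\spec(M)$, with
endpoints $\lmin(M)$ and $\lmax(M)$. The condition number of $\Sigma$ is
$\kappa(\Sigma)=\|\Sigma\|\|\Sigma^{-1}\|$.

\begin{definition}[Observation Model]\label{def:model}
Let $(\xi_{jk})_{j,k\ge1}$ be i.i.d.\ real or complex random variables with
$\BBE\xi_{11}=0$, $\BBE|\xi_{11}|^2=1$ and $\BBE|\xi_{11}|^4<\infty$. Let
$p\to\infty$ with $p/T\to\Gamma\in(0,1/2)$, and let $\Sigma=\Sigma_p$ be any
deterministic positive definite $p\times p$ matrices. The observations
$X_1,\dots,X_T$ are the columns of $\Sigma^{1/2}Z$, where
$Z=(\xi_{jk})_{j\le p,\,k\le T}$.
\end{definition}

This model is in force throughout. Let $\cP=\{D_i\}_{i=1}^N$ be a deterministic
partition of $\{1,\dots,T\}$ with cell sizes $n_i\ge p$, and let $w_i>0$ be
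deterministic weights with sum one. All of these may depend on $p$, and
$N\le T/p$ is automatically bounded. Define
\[
W_i=\frac1{n_i}\sum_{k\in D_i}X_kX_k^*,\qquad
\Ave=\frac1T\sum_{k=1}^TX_kX_k^*,\qquad
\Har(\cP)=\Big(\sum_{i=1}^Nw_iW_i^{-1}\Big)^{-1},
\]
the last when every $W_i$ is invertible. We call the weights \emph{standard} if
they are either equal, $w_i=1/N$, as in \cite{LLL22}, or proportional to the cell
sizes, $w_i=n_i/T$. We write simply $\Har$ for the equally weighted harmonic mean
of two cells of sizes $\lfloor T/2\rfloor$ and $\lceil T/2\rceil$.

The covariance enters our formulas through $\mu_\Sigma$, the empirical spectral
distribution of $\Sigma/\|\Sigma\|$. For a probability measure $\mu\neq\delta_0$
on $[0,1]$, with mean $\bar\mu$, put
\[
\psi_\mu(x)=\int\frac{t}{x-t}\,d\mu(t)\quad(x>1),\qquad
x_\mu(m)=\inf\{x>1:\psi_\mu(x)\le m\}\quad(m>0).
\]
Thus $\psi_\mu(x_\mu(m))=m$ whenever $x_\mu(m)>1$, which is always the case if
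$\mu$ has an atom at $1$. The choice of mean enters through the positive root of
$\Theta^2=\Gamma(m+b\Theta)$, namely
\begin{equation}\label{eq:Theta}
\Theta(m,b)=\sqrt{\Gamma m}\,
\exp\Big\{\arsinh\Big(\frac{\sqrt\Gamma}{2}\,\frac{b}{\sqrt m}\Big)\Big\}.
\end{equation}

\begin{definition}[Error Functionals]
For $1\le N<1/\Gamma$, let $s(m)=\Theta(m,m)$ and $r_N(m)=\Theta(m,N-1-m)$, and set
\[
\cE_A(\mu)=\inf_{m>0}x_\mu(m)\,s(m),\qquad
\cE_N(\mu)=\inf_{m>0}x_\mu(m)\,r_N(m).
\]
We abbreviate $r=r_2$ and $\cE_H=\cE_2$.
\end{definition}

The defining equations can be written as
\[
\Gamma m=\frac{s^2}{1+s}=\frac{r_N\{r_N-(N-1)\Gamma\}}{1-r_N}.
\]
Hence $s$ increases from $0$ to $\infty$ and $r_N$ increases from $(N-1)\Gamma$ to
$1$. For $\Sigma=\Id$ we have $x_\mu(m)=1+1/m$, and
\begin{equation}\label{eq:identity}
\Big(1+\frac1m\Big)s=s+\Gamma+\frac\Gamma s,\qquad
\Big(1+\frac1m\Big)r=(r-\Gamma)+\frac{\Gamma(1-\Gamma)}{r-\Gamma}.
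\end{equation}
The minima are $\Gamma+2\sqrt\Gamma$ and $2\sqrt{\Gamma(1-\Gamma)}$, the two values
found in \cite{LLL22}. The following elementary facts are proved in
Appendix~\ref{sec:technical}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The function $x_\mu(m)$ is jointly continuous in $m$ and $\mu$ (for the
weak topology), and $\bar\mu(1+1/m)\le x_\mu(m)\le1+1/m$.
\item[(b)] Fix $\eta>0$. On the compact set $\{\mu:\bar\mu\ge\eta\}$, the
functionals $\cE_A$ and $\cE_H$ are positive and continuous. Their infima are
attained, and all minimizers lie in one compact subinterval of $(0,\infty)$.
\item[(c)] Replacing $\Gamma$ by $\Gamma'$ changes $\log\cE_N(\mu)$ by at most
$|\log(\Gamma/\Gamma')|$.
\item[(d)] The function $m\mapsto x_\mu(m)r(m)$ is quasi-convex.
\end{enumerate}
\end{lemma}

\section{Operator Norm Error under General Covariance} \label{sec:error}

We first replace the sample covariance matrices by free random variables; see
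\cite{NS06} for background. A \emph{free Poisson variable with ratio
$\gamma\in(0,1)$} is one whose distribution is the Mar\v{c}enko-Pastur law with
mean one and support $[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2]$. Let
$\fw_1,\dots,\fw_N$ be such variables, free from each other and from
$(M_p(\BBC),\tr)$, in a $C^*$-probability space with faithful trace $\tau$. Put
\[
\fh=\Big(\sum_{i=1}^Nw_i\fw_i^{-1}\Big)^{-1}.
\]

\begin{proposition}\label{prop:free}
Suppose that $N\ge1$ and $\limsup_p\max_ip/n_i<1$, and let $\fw_i$ have ratio
$p/n_i$. Almost surely, the $W_i$ are invertible for all large $p$, and the
Hausdorff distance between the spectra of $\Har(\cP)-\Sigma$ and
$\Sigma^{1/2}(\fh-1)\Sigma^{1/2}$ is $o(\|\Sigma\|)$.
\end{proposition}

The proof is in Appendix~\ref{sec:strongfree}. The free model contains the matrix
$\Sigma$ itself and not a limit of it, so isolated eigenvalues of $\Sigma$ need no
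separate treatment.

In the next three results, $\fw_i$ has ratio $\Gamma/\alpha_i$, where
$\alpha_i>\Gamma$ and $\sum_i\alpha_i=1$. The standard weights are $w_i=1/N$ and
$w_i=\alpha_i$, and we write $c=1-(N-1)\Gamma>\Gamma$. For unequal cells, $\fh$
need not have an explicit law. The following inequality is all that we need from
it.

\begin{lemma}\label{lem:cells}
For $z\in\BBC\setminus[\lmin(\fh),\lmax(\fh)]$, let
$g_i=w_i\,\tau[\fw_i^{-1}(1-z\fh^{-1})^{-1}]$ and
$g=\sum_ig_i=\tau[(\fh-z)^{-1}]$. Then
\begin{equation}\label{eq:cells}
g_i(\alpha_i-\Gamma-\Gamma zg_i)=\alpha_iw_i(1+zg),\qquad 1\le i\le N.
\end{equation}
If the weights are standard and $z<\lmin(\fh)$, then
\begin{equation}\label{eq:cellineq}
z\le\frac{c}{1+\Gamma g}-\frac1g,
\end{equation}
with equality when $\alpha_i=w_i=1/N$ for all $i$.
\end{lemma}

\begin{proof}
Let $C_i(\zeta)=\sum_{l\ge1}k_{i,l}\zeta^l$, where the $k_{i,l}$ are the free
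cumulants of $\fw_i^{-1}$, and let $\gamma_i=\Gamma/\alpha_i$. The series
$M(z)=\sum_{l\ge1}z^l\tau(\fw_i^{-l})$ satisfies the Mar\v{c}enko-Pastur equation
$M(1-\gamma_i-\gamma_iM)=z(1+M)$ and the moment-cumulant relation
$M=C_i(z(1+M))$. Hence $C_i(1-\gamma_i-\gamma_iC_i)=\zeta$.

Now expand $\tau(w_i\fw_i^{-1}\fh^{-l})$ in free cumulants, and group the
noncrossing partitions by the block containing the first factor. Mixed cumulants
vanish, so $zg_i=C_i(w_iz(1+zg))$ for small $z$. This gives \eqref{eq:cells} near
$0$, and hence on the whole domain by analytic continuation.

Let $z<\lmin(\fh)$. Then $1-z\fh^{-1}$ is positive and invertible, so $g_i>0$ and
$1+zg=\tau[(1-z\fh^{-1})^{-1}]>0$. Consequently $1+zg_i>0$ as well. Inequality
\eqref{eq:cellineq} is a rearrangement of
\begin{equation}\label{eq:rearranged}
g(1-N\Gamma-\Gamma zg)\ge1+zg.
\end{equation}
If $w_i=\alpha_i$, divide \eqref{eq:cells} by $g_i$, sum over $i$, and use
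$\sum_i\alpha_i^2/g_i\ge1/g$ to obtain \eqref{eq:rearranged}. If $w_i=1/N$, put
$b=(1+zg)/N$. Then \eqref{eq:cells} says that $g_i>b$ and $\alpha_i=\Gamma f(g_i)$,
where
\[
f(u)=\frac{u(1+zu)}{u-b}=zu+1+zb+\frac{b(1+zb)}{u-b}.
\]
Since $0<b<g_i$ and $1+zg_i>0$, we have $1+zb>0$, so $f$ is convex on
$(b,\infty)$. Jensen's inequality gives $1\ge N\Gamma f(g/N)$, which is again
\eqref{eq:rearranged}. For equal cells, $g_i=g/N$ by symmetry and equality holds.
\end{proof}

The case of equality says that, for equal cells, $\fh$ has $R$-transform
$c/(1-\Gamma g)$ and spectrum $[(\sqrt c-\sqrt\Gamma)^2,(\sqrt c+\sqrt\Gamma)^2]$.
This is the law found in \cite[Theorem 2.1]{Lod19}.

To bring in the covariance, normalize $\|\Sigma\|=1$ and write $\mu=\mu_\Sigma$.
For a self-adjoint $\fm$ free from $\Sigma$, define
\[
\Lambda(\fm)=\lmax(\Sigma^{1/2}\fm\Sigma^{1/2}),\qquad
G_\fm(\omega)=\tau[(\omega-\fm)^{-1}],\qquad
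\Psi_y(\rho)=\tr[(y\Sigma^{-1}-\rho)^{-1}].
\]
Here $y>0$, $\rho<y$ and $\omega\ge\lmax(\fm)$, with $G_\fm$ defined at
$\lmax(\fm)$ as a limit from the right. Note that
\begin{equation}\label{eq:Psi}
\rho\,\Psi_y(\rho)=\psi_\mu(y/\rho)\qquad\text{for }0<\rho<y.
\end{equation}
The next lemma is a form of the known variational description of the edge of a
free sum; compare Lehner \cite{Leh99,Leh01}. We include a proof in
Appendix~\ref{sec:technical}.

\begin{lemma}\label{lem:edge}
Let $y>0$.
\begin{enumerate}
\item[(a)] If $\Lambda(\fm)<y$, then there are $g>0$ and $\rho<y$ with
$\rho+1/g>\lmax(\fm)$ and $G_\fm(\rho+1/g)=\Psi_y(\rho)=g$.
\item[(b)] If $g>0$ and $\rho<y$ satisfy $\rho+1/g\ge\lmax(\fm)$,
$G_\fm(\rho+1/g)\le g$ and $\Psi_y(\rho)\le g$, then $\Lambda(\fm)\le y$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:freenorm}
If $N\ge2$ and the weights are standard, then $\Lambda(1-\fh)\ge\cE_N(\mu)$. If
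$\alpha_i=w_i=1/N$, then $\|\Sigma^{1/2}(\fh-1)\Sigma^{1/2}\|$ equals $\cE_N(\mu)$
for $N\ge2$ and equals $\cE_A(\mu)$ for $N=1$.
\end{proposition}

\begin{proof}
Let $N\ge2$ and $y>\max\{0,\Lambda(1-\fh)\}$, and take $g,\rho$ from
Lemma~\ref{lem:edge}(a). Applying \eqref{eq:cellineq} at $z=1-\rho-1/g$ gives
$\rho\ge1-c/(1+\Gamma g)>0$. With $m=\rho g$, this inequality reads
$\rho^2\ge\Gamma\{m+(N-1-m)\rho\}$, so $\rho\ge r_N(m)$. By \eqref{eq:Psi},
$y=x_\mu(m)\rho\ge\cE_N(\mu)$. Since $\cE_N(\mu)>0$, the first claim follows.

Now take equal cells and $N\ge1$. The $R$-transforms of $\fm_\pm=\pm(\fh-1)$ are
\[
R_+(g)=\frac{c}{1-\Gamma g}-1\quad(0<g<1/\Gamma),\qquad
R_-(g)=1-\frac{c}{1+\Gamma g}\quad(g>0).
\]
The function $R_\pm(g)+1/g$ first decreases to $\lmax(\fm_\pm)$, as the inverse of
$G_{\fm_\pm}$, and then increases. Therefore $\rho=R_\pm(g)$ satisfies the two
conditions on $\fm_\pm$ in Lemma~\ref{lem:edge}(b) for every $g$ in its domain.

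Given $m>0$, put $\rho=r_N(m)$, $g=m/\rho$ and $y=x_\mu(m)\rho$. Then $\rho=R_-(g)$
and $\Psi_y(\rho)=g$, so $\Lambda(1-\fh)\le y$. Thus $\Lambda(1-\fh)\le\cE_N(\mu)$.

Suppose that $N\ge2$. Keep the same $y$, and define $\rho'=\rho-2(N-1)\Gamma$ and
$1/g'=1/g+2\Gamma$. Direct substitution shows that $\rho'=R_+(g')$. By the
Cauchy-Schwarz inequality, $(1/\Psi_y)'\le-1$, and so
\[
1/\Psi_y(\rho')\ge1/g+2(N-1)\Gamma\ge1/g'.
\]
Hence $\Lambda(\fh-1)\le y$ too, and the norm equals $\cE_N(\mu)$.

Finally let $N=1$, so that $c=1$. For $\rho>0$ and $m=\rho g$, the relation
$\rho=R_+(g)$ is equivalent to $\rho=s(m)$. The two parts of Lemma~\ref{lem:edge},
used as above, give $\Lambda(\fh-1)=\cE_A(\mu)$. The other edge is no larger,
because $r_1<s$ by \eqref{eq:Theta}.
\end{proof}

We can now state the two main results of this section.

\begin{theorem}\label{thm:exact}
Let $2\le N<1/\Gamma$ be fixed, let $n_i/T\to1/N$ for each $i$, and use standard
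weights. Then, almost surely,
\[
\frac{\|\Har(\cP)-\Sigma\|}{\|\Sigma\|}-\cE_N(\mu_\Sigma)\to0
\qquad\text{and}\qquad
\frac{\|\Ave-\Sigma\|}{\|\Sigma\|}-\cE_A(\mu_\Sigma)\to0.
\]
\end{theorem}

\begin{proof}
Realize each $\fw_i$ as the Mar\v{c}enko-Pastur quantile function applied to a
uniform variable, these variables being free. The quantile functions converge
uniformly as the ratio converges in $(0,1)$. Replacing the ratios by $N\Gamma$ and
the weights by $1/N$ therefore changes $\fh$ by $o(1)$ in norm. Now apply
Propositions~\ref{prop:free} and~\ref{prop:freenorm}. The matrix $\Ave$ is the case
of a single cell.
\end{proof}

\begin{theorem}\label{thm:partition}
Let $\cP$ be any sequence of partitions into two or more cells, with standard
weights. Almost surely, along those $p$ for which $\Har(\cP)$ is defined,
\[
\|\Har(\cP)-\Sigma\|\ge\|\Har-\Sigma\|-o(\|\Sigma\|).
\]
\end{theorem}

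\begin{proof}
Normalize $\|\Sigma\|=1$. By Theorem~\ref{thm:exact}, it suffices to show that
\begin{equation}\label{eq:lower}
\lmax(\Sigma-\Har(\cP))\ge\cE_H(\mu_\Sigma)-o(1).
\end{equation}
If $\limsup\max_ip/n_i<1$, apply Proposition~\ref{prop:free}, and then
Proposition~\ref{prop:freenorm} with $p/T$ in place of $\Gamma$ and
$\alpha_i=n_i/T$. Since $r_N\ge r_2$, Lemma~\ref{lem:basic}(c) gives
\eqref{eq:lower}.

In general, fix $\epsilon>0$ and enlarge the $i$th cell by
$\lceil\epsilon n_i\rceil$ further columns of the array $(\xi_{jk})$. Use primes for
the resulting objects, with the same type of weights. Then
$n_iW_i\preceq n_i'W_i'$, $n_i'/n_i\to1+\epsilon$ and $w_i'/w_i\to1$. For large $p$
it follows that $\Har(\cP)\preceq(1+2\epsilon)\Har(\cP')$, and
Proposition~\ref{prop:free} gives $\|\Har(\cP')\|\le6$. The first case applies to
$\cP'$, with limiting ratio $\Gamma/(1+\epsilon)$. By Lemma~\ref{lem:basic}(c),
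\[
\lmax(\Sigma-\Har(\cP))\ge\frac{\cE_H(\mu_\Sigma)}{1+\epsilon}-12\epsilon-o(1).
\]
Let $\epsilon\to0$ along a sequence.
\end{proof}

When $\Sigma=\Id$, nothing is gained even by tuning the weights and the overall
scale.

\begin{proposition}\label{prop:weights}
Let $\Sigma=\Id$, $N\ge2$ and $\limsup\max_ip/n_i<1$, and allow arbitrary weights.
Then, almost surely,
$\liminf_p\inf_{\nu>0}\|\nu\Har(\cP)-\Id\|\ge2\sqrt{\Gamma(1-\Gamma)}$.
\end{proposition}

\begin{proof}
We work in the free model, writing $\Gamma$ for $p/T$. Take
$0<z_1<\lmin(\fh)$ and $z_2>\lmax(\fh)$. In Lemma~\ref{lem:cells}, put
$a_i=z_1g_i(z_1)>0$ and $b_i=-z_2g_i(z_2)>0$, with sums $a$ and $b$. Note that
$b>1$. Let $L=z_2(b-1)/\{z_1(1+a)\}$. Comparing \eqref{eq:cells} at $z_1$ and $z_2$
gives
\[
(\alpha_i-\Gamma)(La_i-b_i)=\Gamma(La_i^2+b_i^2).
\]
Divide by $La_i-b_i>0$, sum over $i$, and use the Cauchy-Schwarz inequality. With
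$\delta=1-N\Gamma=c-\Gamma$, this yields $\delta(La-b)\ge\Gamma(La^2+b^2)$, that is,
$La(\delta-\Gamma a)\ge b(\delta+\Gamma b)$. Hence
\[
\frac{z_2}{z_1}\ge
\frac{b(\delta+\Gamma b)/(b-1)}{a(\delta-\Gamma a)/(1+a)}
=\frac{c+\Gamma+\Gamma(b-1)+c/(b-1)}{c+\Gamma-\Gamma(1+a)-c/(1+a)}
\ge\frac{(\sqrt c+\sqrt\Gamma)^2}{(\sqrt c-\sqrt\Gamma)^2}.
\]
The same bound therefore holds for the condition number of $\fh$. A matrix with
condition number $\kappa$ is at distance at least $(\kappa-1)/(\kappa+1)$ from
$\Id$, which here is at least $2\sqrt{c\Gamma}/(c+\Gamma)$. This decreases in
$c\in(\Gamma,1-\Gamma]$ and equals $2\sqrt{\Gamma(1-\Gamma)}$ at $c=1-\Gamma$.
Proposition~\ref{prop:free} completes the proof.
\end{proof}

\section{Sharp Conditions for Improvement} \label{sec:compare}

In view of Theorem~\ref{thm:partition}, we now consider only the split into
halves. We say that $\Har$ \emph{improves on} $\Ave$ if
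\[
\limsup_{p\to\infty}\frac{\|\Har-\Sigma\|}{\|\Ave-\Sigma\|}<1\quad\text{a.s.},
\]
and that $\Har$ \emph{is worse than} $\Ave$ if the corresponding lower limit
exceeds $1$ almost surely. Two consequences of Theorem~\ref{thm:exact} and
Lemma~\ref{lem:basic}(b) will be used repeatedly. If every $\mu_\Sigma$ lies in a
compact set of measures $\mu\ne\delta_0$ on which $\cE_H<\cE_A$, then $\Har$
improves on $\Ave$. If $\mu_\Sigma\to\mu\ne\delta_0$ and $\cE_H(\mu)>\cE_A(\mu)$, then
$\Har$ is worse than $\Ave$.

The comparison is governed by the fact that $r(m)=\Theta(m,1-m)$ and
$s(m)=\Theta(m,m)$ cross at $m=1/2$, whatever the value of $\Gamma$. By
\eqref{eq:Theta}, $r>s$ on $(0,1/2)$ and $r<s$ on $(1/2,\infty)$.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(a)] Suppose that $\bar\mu>1/3$, and that for every $m\in(0,1/2)$ there is an
$m'$ with $x_\mu(m')r(m')<x_\mu(m)s(m)$. Then $\cE_H(\mu)<\cE_A(\mu)$.
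\item[(b)] If $x_\mu r$ has a positive derivative at $m=1/2$, then
$\cE_H(\mu)>\cE_A(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $m$ minimize $x_\mu s$. If $m<1/2$, use the hypothesis, and if
$m>1/2$, use $r(m)<s(m)$. If $m=1/2$, then $x_\mu(m)\ge3\bar\mu>1$, so $x_\mu$ is
smooth near $m$ and $(x_\mu s)'(m)=0$. By \eqref{eq:Theta}, $r/s$ equals $1$ at
$1/2$ and has a negative derivative there. So $x_\mu r$ falls below $\cE_A(\mu)$
just to the right of $1/2$.

For (b), Lemma~\ref{lem:basic}(d) shows that $x_\mu r$ attains its minimum in
$(0,1/2)$, where $r>s$.
\end{proof}

To verify the hypothesis of part (a), we must know how fast $x_\mu$ decreases. Let
$j(\kappa)=(1+\kappa)^2/(4\kappa)$ be the Kantorovich constant, which increases on
$[1,\infty)$. For $0<m<m'$ and $\lambda>1$, define
\begin{equation}\label{eq:J}
J(m,m',\lambda)=\frac{(m'-\lambda m)\{\lambda(1+m')-1-m\}}{\lambda(m'-m)^2}.
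\end{equation}

\begin{lemma}\label{lem:chord}
Let $\kappa\ge1$ and $J(m,m',\lambda)>j(\kappa)$. Then $\kappa\lambda<1+1/m$, and
$x_\mu(m')<x_\mu(m)/\lambda$ for every $\mu$ supported in $[1/\kappa,1]$.
\end{lemma}

\begin{proof}
Consider the quadratic polynomial
\begin{align}
q(x)&=m'(\kappa x-\lambda)(x-\lambda)-\lambda m(\kappa x-1)(x-1)+\lambda(\lambda-1)
\label{eq:q}\\
&=\kappa(m'-\lambda m)x^2-(\kappa+1)\lambda(m'-m)x+\lambda\{\lambda(1+m')-1-m\}.
\nonumber
\end{align}
Its discriminant is $4\kappa\lambda^2(m'-m)^2\{j(\kappa)-J(m,m',\lambda)\}$, and
\begin{equation}\label{eq:qlambda}
q(\lambda)=\lambda(\lambda-1)\,m\,(1+1/m-\kappa\lambda).
\end{equation}
Under the hypothesis, the discriminant is negative and $q(0)>0$, so $q$ is positive
everywhere. Thus $\kappa\lambda<1+1/m$, and $x:=x_\mu(m)>\lambda$ by
Lemma~\ref{lem:basic}(a).

The variable $u=t/(x-t)$ has mean $m$ under $\mu$ and lies between $1/(\kappa x-1)$
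and $1/(x-1)$. Moreover
\begin{equation}\label{eq:u}
\psi_\mu(x/\lambda)=\lambda\int\frac{u}{1-(\lambda-1)u}\,d\mu.
\end{equation}
The integrand is convex in $u$. Bounding it by its chord gives
\begin{equation}\label{eq:chord}
\psi_\mu(x/\lambda)\le
\lambda\,\frac{m(\kappa x-1)(x-1)-(\lambda-1)}{(\kappa x-\lambda)(x-\lambda)}
=m'-\frac{q(x)}{(\kappa x-\lambda)(x-\lambda)}.
\end{equation}
Hence $\psi_\mu(x/\lambda)<m'$, which proves the claim.
\end{proof}

We record for later use that \eqref{eq:chord} requires only $x_\mu(m)>\lambda$, and
that it is an equality for the two-point measures
\[
\mu_\pi=(1-\pi)\delta_{1/\kappa}+\pi\delta_1,\qquad0\le\pi\le1.
\]

\begin{theorem}\label{thm:golden}
Let $\kappa_0=(3+\sqrt5)/2$. For every $\Gamma\in(0,1/2)$, the harmonic mean $\Har$
improves on $\Ave$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $\kappa(\Sigma)\le\kappa_0$ for all $p$;
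\item[(b)] $\Tr\Sigma/\|\Sigma\|\ge p/2$ for all $p$.
\end{enumerate}
Both constants are optimal. If $\kappa_0$ is replaced by a larger number, or $p/2$
by $\eta p$ with $\eta<1/2$, then for all sufficiently small $\Gamma$ there are
covariances that satisfy the weakened condition and for which $\Har$ is worse than
$\Ave$.
\end{theorem}

\begin{proof}
The measures supported in $[1/\kappa_0,1]$ form a compact set, as do those with
$\bar\mu\ge1/2$, and $\bar\mu>1/3$ on both. So it is enough to check the hypothesis
of Lemma~\ref{lem:reduce}(a). Given $m<1/2$, take
\[
m'=1-m,\qquad\lambda=\sqrt{m'/m}>1,\qquad\text{so that}\quad1/m=1+\lambda^2.
\]
We have $(1-m')/\sqrt{m'}=m/\sqrt{1-m}<\sqrt m$, so \eqref{eq:Theta} gives
$r(m')<\lambda s(m)$. It remains to prove that
\begin{equation}\label{eq:goal}
x_\mu(m')\le x_\mu(m)/\lambda,
\end{equation}
an inequality in which $\Gamma$ does not appear.

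In case (a), substituting $m'=\lambda^2m$ in \eqref{eq:J} yields
\[
J(m,m',\lambda)=\frac{1/m+\lambda^2+\lambda+1}{(\lambda+1)^2}
=\frac54+\frac34\Big(\frac{\lambda-1}{\lambda+1}\Big)^2>\frac54=j(\kappa_0).
\]
Thus \eqref{eq:goal} follows from Lemma~\ref{lem:chord}.

In case (b), $x:=x_\mu(m)\ge1+\lambda^2/2>\lambda$ by Lemma~\ref{lem:basic}(a). Put
$h=x-1$ and $k=\lambda-1<h$, and let $u=t/(x-t)$ and $v=1-hu\ge0$. Write
$B=\int v\,d\mu=1-hm$ and $V=\int uv\,d\mu\ge0$. Since $v/(1+u)=1-t$, the
Cauchy-Schwarz inequality gives
\[
B^2\le(1-\bar\mu)(B+V)\le\tfrac12(B+V),
\]
that is, $V\ge B(2B-1)$. Also $2B-1=m(1+\lambda^2-2h)\ge2m(\lambda-h)$. If
$\lambda>h$, then $B>1/2$ and so $V\ge m(\lambda-h)$. If $\lambda\le h$, this last
bound is trivial. Using $1/(1-ku)\ge1+ku$, we find
\[
(h-k)\int\frac{u\,d\mu}{1-ku}=1-\int\frac{v\,d\mu}{1-ku}
\le1-B-kV\le hm-km(\lambda-h)=(h-k)\lambda m.
\]
By \eqref{eq:u}, $\psi_\mu(x/\lambda)\le\lambda^2m=m'$, which is \eqref{eq:goal}.

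We turn to optimality. By \eqref{eq:Theta}, $(\log r)'(1/2)\to1$ as $\Gamma\to0$.
By Lemma~\ref{lem:reduce}(b), it therefore suffices to find measures with
$(\log x_\mu)'(1/2)>-1$.

Let $\kappa>\kappa_0$ and $x=1+1/\kappa$. Under $\mu_\pi$, the variable $u=t/(x-t)$
takes the values $1/\kappa$ and $\kappa$. Choose $\pi$ so that its mean is $1/2$,
which makes $x_{\mu_\pi}(1/2)=x$. Since $u^2=(\kappa+1/\kappa)u-1$,
\[
(\log x_{\mu_\pi})'(1/2)=\frac{1}{x\,\psi_{\mu_\pi}'(x)}
=-\frac1{\int(u+u^2)\,d\mu_\pi}=-\frac{2}{\kappa+1/\kappa-1}>-1.
\]
This measure is a limit of $\mu_\Sigma$ with $\kappa(\Sigma)=\kappa$.

For $0<\eta<1/2$, take $\mu=(1-\eta)\delta_0+\eta\delta_1$. Then
$x_\mu(m)=1+\eta/m$ and $(\log x_\mu)'(1/2)=-4\eta/(1+2\eta)>-1$. This measure is
the limit of $\mu_\Sigma$ when $\lceil\eta p\rceil$ eigenvalues equal $1$ and the
rest equal $1/p$.
\end{proof}

\begin{remark}
Condition (b) puts no restriction on the condition number. In the simulations of
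\cite[Section 6]{LLL22}, the eigenvalues of $\Sigma$ are drawn uniformly from
$[1,b]$, so that $\Tr\Sigma/(p\|\Sigma\|)\to(1+b)/(2b)>1/2$. Theorem~\ref{thm:golden}
shows that the improvement seen there holds asymptotically for every $b$.
\end{remark}

The examples above need $\Gamma$ to be small. For a given $\Gamma$, the exact
threshold is the value of an explicit problem in two scalar variables.

\begin{theorem}\label{thm:threshold}
For $\Gamma\in(0,1/2)$, the equation
\begin{equation}\label{eq:kstar}
\frac{(1+\kappa_*)^2}{4\kappa_*}
=\inf_{0<m<1/2}\ \sup_{m'>m}\ J\Big(m,m',\frac{r(m')}{s(m)}\Big)
\end{equation}
has a unique solution $\kappa_*=\kappa_*(\Gamma)\ge1$. It satisfies
$\kappa_0<\kappa_*\le3$, and $\kappa_*\to\kappa_0$ as $\Gamma\to0$. Moreover:
\begin{enumerate}
\item[(a)] If $\limsup_p\kappa(\Sigma)<\kappa_*$, then $\Har$ improves on $\Ave$.
\item[(b)] For every $\kappa>\kappa_*$, there are covariances with two distinct
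eigenvalues and $\kappa(\Sigma)=\kappa$ for which $\Har$ is worse than $\Ave$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j_*$ be the right-hand side of \eqref{eq:kstar}. In it,
$r(m')/s(m)>r(m)/s(m)>1$. The first assertion of Lemma~\ref{lem:chord} shows that
$J(m,m',\lambda)\le j(1+1/m)$, and letting $m\uparrow1/2$ gives $j_*\le j(3)$.

Suppose that $j(\kappa)<j_*$ and that $\mu$ is supported in $[1/\kappa,1]$. Then
$\kappa<3$, so $\bar\mu>1/3$. For each $m<1/2$ there is an $m'$ with
$J(m,m',r(m')/s(m))>j(\kappa)$, and Lemma~\ref{lem:chord} gives
$x_\mu(m')r(m')<x_\mu(m)s(m)$. By Lemma~\ref{lem:reduce}(a), $\cE_H(\mu)<\cE_A(\mu)$.

If instead $\kappa>1$ and $j(\kappa)>j_*$, then $\cE_H(\mu_\pi)>\cE_A(\mu_\pi)$ for
some $\pi$, by Lemma~\ref{lem:converse} in Appendix~\ref{sec:technical}.

Were $j_*\le j(\kappa_0)$, we could let $\kappa\downarrow\kappa_0$ in this last
statement and obtain a measure on $[1/\kappa_0,1]$ with $\cE_H\ge\cE_A$. This
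contradicts the proof of Theorem~\ref{thm:golden}(a). So $\kappa_*$ is well defined
and lies in $(\kappa_0,3]$, and (a) and (b) follow from the two preceding
paragraphs. The limit as $\Gamma\to0$ follows from (a) and the optimality statement
in Theorem~\ref{thm:golden}.
\end{proof}

\section{Spiked Covariance and Eigenvector Recovery} \label{sec:spike}

For the spiked model, the answer does not depend on $\Gamma$ at all.

\begin{theorem}\label{thm:spike}
Let $\Sigma=\Id+\theta vv^*$, where $\theta>0$ is fixed and $\|v\|=1$, and put
\[
\theta_H=\frac{\sqrt{1-\Gamma}-\sqrt\Gamma}{\sqrt{1-\Gamma}+\sqrt\Gamma}.
\]
Then, almost surely,
\[
\|\Har-\Sigma\|\to
\begin{cases}
2\sqrt{\Gamma(1-\Gamma)}&\text{if }\theta\le\theta_H,\\
(1+\theta)\,r(1/\theta)&\text{otherwise.}
\end{cases}
\]
The harmonic mean improves on $\Ave$ if $\theta<2$ and is worse than $\Ave$ if
$\theta>2$. At $\theta=2$ the two errors have the same limit.
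\end{theorem}

\begin{proof}
Here $\mu_\Sigma\to\mu=\delta_{1/(1+\theta)}$, and
$(1+\theta)x_\mu(m)=\max\{1+\theta,1+1/m\}$. Thus $x_\mu r$ and $x_\mu s$ are
increasing for $m\ge1/\theta$, and are proportional to the functions in
\eqref{eq:identity} for $m\le1/\theta$. It follows that $x_\mu r$ is minimized at
$1/\max\{\theta,\theta_H\}$, which gives the stated limit. Likewise, $x_\mu s$ is
minimized at $1/\max\{\theta,1+\sqrt\Gamma\}$, in agreement with
\cite{Han22,BCSH24}.

If $\theta<2$, the latter point exceeds $1/2$, so $\cE_H(\mu)<\cE_A(\mu)$. If
$\theta\ge2$, both minimizers equal $1/\theta$, and the ratio of the errors tends to
$r(1/\theta)/s(1/\theta)$. This ratio is $1$ at $\theta=2$ and exceeds $1$ for
$\theta>2$.
\end{proof}

For Gaussian data, under the rate condition recalled in Section~\ref{sec:intro}, it
is shown in \cite[Section 5]{LLL22} that the leading eigenvector of $\Ave$ has a
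strictly larger limiting overlap with $v$ than that of $\Har$ exactly when
$\theta>\sqrt\Gamma$. A smaller operator norm error therefore comes with a worse
eigenvector precisely for $\sqrt\Gamma<\theta<2$. This range is nonempty for every
$\Gamma$, whereas the bound \eqref{eq:old} exhibits the effect only for $\Gamma$
close to $1/2$.

Theorem~\ref{thm:spike} also shows that the comparison is not determined by the
limiting spectral distribution of $\Sigma$, since a single eigenvalue can reverse
it.

\section{Discussion} \label{sec:discussion}

The shrinkage produced by the harmonic mean does not depend on normality, and it is
beneficial for a substantial range of covariances. Our findings are as follows.
\begin{itemize}
\item For every $\Sigma$, the limiting error is given by a one-dimensional
minimization, and no partition with standard weights does better than two halves.
\item The harmonic mean improves on the arithmetic mean if the condition number is
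at most $(3+\sqrt5)/2$, or if the effective rank is at least $p/2$. These are the
best constants that do not depend on $\Gamma$.
\item For fixed $\Gamma$, the best condition number bound is $\kappa_*(\Gamma)$, and
for a single spike the threshold is $\theta=2$.
\end{itemize}

Some limits should be noted. We have not found a closed form for the value of
\eqref{eq:kstar}. Theorem~\ref{thm:partition} does not extend to arbitrary weights:
for a large spike the error of $\Har$ is of order $\Gamma\theta$, while putting
almost all the weight on one half of the sample gives an error of order
$\sqrt\theta$. Our model requires the whitened observations to have independent
coordinates, and we have not treated the geometric mean. Finally, these results
describe the harmonic mean and do not show it to be the best estimator. For real
Gaussian data, its Rao-Blackwellization, a multiple of $\Ave$, has risk that is no
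larger \cite[Section 4]{LLL22}.

\appendix

\section{Technical Results} \label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) For $x>1$, the function $\psi_\mu(x)$ is jointly continuous and strictly
decreasing in $x$, which gives the continuity of $x_\mu(m)$. The bounds follow from
$\bar\mu/(x-\bar\mu)\le\psi_\mu(x)\le1/(x-1)$, where the first inequality is
Jensen's.

(b) By (a) and \eqref{eq:identity}, $\cE_A\le\Gamma+2\sqrt\Gamma$ and
$\cE_H\le2\sqrt{\Gamma(1-\Gamma)}<1$. As $m\to0$, the bounds
$x_\mu s\ge\eta\sqrt{\Gamma/m}$ and $x_\mu r\ge\eta\Gamma/m$ tend to infinity. As
$m\to\infty$, we have $x_\mu s\ge s\to\infty$ and $x_\mu r\ge r\to1$. So both infima
may be restricted to a fixed compact interval, and (a) gives the rest.

(c) Differentiating the equation for $\Theta$ gives
$\partial\log\Theta/\partial\log\Gamma=\Theta^2/(\Theta^2+\Gamma m)\in(0,1)$.

(d) Use $\rho=r(m)\in(\Gamma,1)$ as the parameter. Then $x_\mu(m)r(m)<y$ holds if
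and only if $\rho<y$ and $\psi_\mu(y/\rho)<m$. The second condition reads
\[
\Big(\int\frac{t\,d\mu(t)}{y-\rho t}\Big)^{-1}>\frac{\Gamma(1-\rho)}{\rho-\Gamma}.
\]
The left side is concave in $\rho$ by the Cauchy-Schwarz inequality, and the right
side is convex. Hence the sublevel sets are intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
(a) Put $a_1=\fm$ and $a_2=-y\Sigma^{-1}$, and let $E_l$ be the trace-preserving
conditional expectation onto the von Neumann algebra of $a_l$. By the subordination
theorem \cite[Theorem 3.1]{Bia98}, there are analytic scalar functions
$\omega_1,\omega_2$ on the upper half plane with
\[
E_l[(z-a_1-a_2)^{-1}]=(\omega_l(z)-a_l)^{-1}.
\]
Additivity of the $R$-transform gives
$\omega_1(z)+\omega_2(z)=z+1/G_{a_1+a_2}(z)$.

The hypothesis means that $\lmax(a_1+a_2)<0$. As $z\to0$, the left side of the
display therefore converges in norm to a positive invertible element. So
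$\omega_l(z)$ converges to a real number $\omega_l>\lmax(a_l)$. Take
$g=G_{a_1+a_2}(0)$ and $\rho=-\omega_2$, and apply $\tau$ to the display.

(b) Represent the free product of the algebras of $a_1$ and $a_2$ on its
$L^2$-space. For $l=1,2$, let $K_l$ be the closed span of $1$ and the reduced words
that do not begin with a letter from the $l$th algebra. Let $P_l$ be the projection
onto $K_l$, so that $P_1+P_2\succeq1$.

The space factors as $L^2(a_l)\otimes K_l$. The $l$th algebra acts on the first
factor, and $P_l$ acts there as the rank one projection onto the constants. By the
Cauchy-Schwarz inequality, every positive invertible $b$ in the $l$th algebra
satisfies $b\succeq P_l/\tau(b^{-1})$. Hence, for $\epsilon>0$,
\[
(\rho+1/g+\epsilon-\fm)+(y\Sigma^{-1}-\rho)\succeq(P_1+P_2)/g\succeq1/g.
\]
Letting $\epsilon\to0$ gives $\fm\preceq y\Sigma^{-1}$, that is, $\Lambda(\fm)\le y$.
\end{proof}

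The proof of the next lemma uses Sion's minimax theorem \cite{Sio58}: if $F$ is
continuous on a product of compact intervals, quasi-concave in the first variable
and quasi-convex in the second, then $\max\min F=\min\max F$.

\begin{lemma}\label{lem:converse}
If $\kappa>1$ and $j(\kappa)$ exceeds the right-hand side of \eqref{eq:kstar}, then
$\cE_H(\mu_\pi)>\cE_A(\mu_\pi)$ for some $\pi\in[0,1]$.
\end{lemma}

\begin{proof}
Fix $m<1/2$ such that $J(m,m',r(m')/s(m))<j(\kappa)$ for all $m'>m$. Let $M>1$ bound
the minimizers in Lemma~\ref{lem:basic}(b) for $\eta=1/\kappa$. After clearing the
denominator in \eqref{eq:J}, the strict inequality holds on the compact interval
$m'\in[m,M]$, since at $m'=m$ the numerator is negative. We may thus choose
$\sigma\in(s(m),r(m))$ such that
\begin{equation}\label{eq:strict}
J(m,m',\lambda(m'))<j(\kappa)\quad\text{for }m<m'\le M,
\qquad\text{where }\lambda(m')=r(m')/\sigma>1.
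\end{equation}
Write $x_\pi=x_{\mu_\pi}$ and $X=1+1/m$, and define
\[
F(\pi,m')=\lambda(m')\,x_\pi(m')/x_\pi(m).
\]
As $\pi$ runs from $0$ to $1$, the value $x_\pi(m)$ increases continuously from
$\max\{1,X/\kappa\}$ to $X$. Equality in \eqref{eq:chord} has the following
consequence, for any $\lambda>1$:
\begin{equation}\label{eq:sign}
\text{if }x=x_\pi(m)>\lambda,\text{ then }x/\lambda-x_\pi(m')
\text{ has the same sign as }q(x).
\end{equation}

We first show that $\max_\pi F(\pi,m')\ge1$ for all $m'\in[m,M]$. This maximum is
continuous in $m'$ and exceeds $1$ at $m'=m$. Suppose that it is less than $1$ at
some $m_1$. Then it equals $1$ at some $m'\in(m,m_1)$; put $\lambda=\lambda(m')$.
From $F(0,m_1)<1$ we get $x_0(m)>\lambda(m_1)>\lambda$. So $x_\pi(m)$ ranges over
$[X/\kappa,X]$, which lies to the right of $\lambda$. By \eqref{eq:sign}, $q$ is
nonnegative on this interval and has a zero in it.

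An interior zero would be a double root, whereas \eqref{eq:strict} says that the
discriminant is positive. The endpoints correspond to the point masses $\mu_0$ and
$\mu_1$, and $q$ vanishes at either of them exactly when $\lambda=X/(1+1/m')$. In
that case $q$ vanishes at both endpoints and $m'>\lambda m$, so $q$ is strictly
convex and is negative between them. This is a contradiction.

Next we show that $F(\cdot,m')$ is quasi-concave for $m'>m$. We must check that
$S=\{\pi:x_\pi(m')\ge x_\pi(m)/\lambda\}$ is an interval for every $\lambda>0$. If
$\lambda\le1$, then $S\subseteq\{0\}$, because $x_\pi$ is strictly decreasing for
$\pi>0$. If $\lambda\ge m'/m$, then $S=[0,1]$, because
$\psi_\mu(x/\lambda)\ge\lambda\psi_\mu(x)$ for $x>\lambda$. In the remaining case $q$
is convex, and by \eqref{eq:sign} the set $S$ corresponds to those values
$x=x_\pi(m)$ in
\[
\{x\le\lambda\}\cup\{x>\lambda:q(x)\le0\}.
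\]
If some value lies in the first set, then $X\le\kappa\lambda$, and so $q(\lambda)\le0$
by \eqref{eq:qlambda}. In either event $S$ is an interval.

Finally, $F(\pi,\cdot)$ is quasi-convex by Lemma~\ref{lem:basic}(d). Sion's theorem
on $[0,1]\times[1/2,M]$ now provides a single $\pi$ such that
\[
x_\pi(m')r(m')\ge x_\pi(m)\sigma>x_\pi(m)s(m)\ge\cE_A(\mu_\pi)
\qquad\text{for all }m'\in[1/2,M].
\]
For $m'<1/2$ we have $x_\pi(m')r(m')>x_\pi(m')s(m')\ge\cE_A(\mu_\pi)$. The infimum
defining $\cE_H(\mu_\pi)$ is attained in $(0,M]$, so the lemma follows.
\end{proof}

\section{Strong Asymptotic Freeness under a Fourth Moment}
\label{sec:strongfree}

We deduce Proposition~\ref{prop:free} from three known results. Let $d_H$ denote
Hausdorff distance.

\begin{enumerate}
\item[(I)] Let $Y=A_0+\sum_lY_l$ be a $d\times d$ self-adjoint random matrix, where
$A_0$ is deterministic and the $Y_l$ are independent, centered, self-adjoint and of
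norm at most $R$. Let $\sigma^2=\|\BBE(Y-A_0)^2\|$, and let $v^2$ be the norm of the
covariance matrix of the entries of $Y$. Write the Gaussian matrix with the same mean
and covariance as $A_0+\sum_lA_lg_l$, with $g_l$ i.i.d.\ standard normal, and define
$Y_{\mathrm{free}}$ by replacing the $g_l$ with free semicircular variables. Then,
with probability at least $1-2d^{-2}$,
\[
d_H(\spec Y,\spec Y_{\mathrm{free}})\le
C\big\{\sqrt{v\sigma}\,(\log d)^{3/4}+v\sqrt{\log d}
+R^{1/3}(\sigma\log d)^{2/3}+R\log d\big\}
\]
for a universal constant $C$. This combines \cite[Theorem 2.2]{BCSH24} with
\cite[Theorem 2.6]{BH24}.

\item[(II)] Let $(b_l)$ and $(b_l')$ be finite tuples of self-adjoint elements of two
unital $C^*$-algebras. Suppose that $a_0\otimes1+\sum_la_l\otimes b_l$ and
$a_0\otimes1+\sum_la_l\otimes b_l'$ have the same spectrum for all self-adjoint
matrices $a_l$, of any size, with entries in $\mathbb{Q}+i\mathbb{Q}$. Then
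$b_l\mapsto b_l'$ extends to an isomorphism of the unital $C^*$-algebras they
generate. This is the linearization theorem of \cite[Section 2]{HT05}, applied in
both directions.

\item[(III)] For an infinite array of i.i.d.\ centered real variables with variance
$\epsilon^2$ and finite fourth moment, the norm of the $T\times T$ corner is almost
surely $(2\epsilon+o(1))\sqrt T$ \cite{YBK88}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Normalize $\|\Sigma\|=1$. By splitting the sequence into finitely many subsequences,
we may assume that $N$ is constant. Put $W_i^0=\Sigma^{-1/2}W_i\Sigma^{-1/2}$. Assume
for now that $\xi_{11}$ is bounded. In dimension $p+T$, let
\[
Y=\frac1{\sqrt T}\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
S=\Sigma^{1/2}\oplus0.
\]
Let $E_0$ be the projection onto the first $p$ coordinates, and let $E_i$ be the
projection onto the coordinates $p+k$ with $k\in D_i$. Then
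$(T/n_i)E_0YE_iYE_0=W_i^0\oplus0$.

We first identify the free counterparts of these matrices. In $Y_{\mathrm{free}}$,
each $\xi_{jk}$ is replaced by an element $c_{jk}$ in the complex span of a free
semicircular family. These elements are free for different $(j,k)$, and
$\tau(c_{jk}c_{jk}^*)=\tau(c_{jk}^*c_{jk})=1$. The counterpart of $W_i^0$ is
\[
\fw_i=\frac1{n_i}\Big(\sum_{k\in D_i}c_{jk}c_{j'k}^*\Big)_{j,j'\le p},
\]
and we also write $\tau$ for the faithful trace $\tr\otimes\tau$.

For $B_1,\dots,B_l\in M_p(\BBC)$, expand $\tau(\fw_{i_1}B_1\cdots\fw_{i_l}B_l)$ by the
free Wick formula. The letters $c$ and $c^*$ alternate, so every noncrossing pairing
matches each $c$ with a $c^*$. Such pairings correspond to noncrossing partitions
$\varpi$ of $\{1,\dots,l\}$. The column indices must be constant on the blocks of
$\varpi$. The row indices produce one unnormalized trace for each of the
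$l+1-|\varpi|$ blocks of the Kreweras complement $K(\varpi)$. Hence
\[
\tau(\fw_{i_1}B_1\cdots\fw_{i_l}B_l)
=\sum_\varpi\ \prod_{V\in\varpi}\Big(\frac p{n_{i(V)}}\Big)^{|V|-1}
\tr_{K(\varpi)}[B_1,\dots,B_l],
\]
where the sum is over those $\varpi$ for which the index $i$ takes a constant value
$i(V)$ on each block $V$. By \cite[Theorem 14.4]{NS06}, this says that the $\fw_i$ are
free Poisson variables with ratios $p/n_i$, free from each other and from
$M_p(\BBC)$.

Now fix self-adjoint coefficient matrices, and form the linear expression in (II) from
the tuple $(Y,S,E_0,\dots,E_N)$. It has the form required in (I), with one summand for
each $\xi_{jk}$, and with $\sigma=O(1)$ and $v,R=O(p^{-1/2})$. By the Borel-Cantelli
lemma, its spectrum is almost surely within $o(1)$ of the spectrum of the same
expression in $(Y_{\mathrm{free}},S,E_0,\dots,E_N)$. We work on the event of
probability one on which this holds for all rational coefficients. On this event,
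$\|Y\|$ is bounded.

Let $\cU$ be a nonprincipal ultrafilter on the indices $p$, and view the two tuples as
elements of the corresponding $C^*$-ultraproducts. The spectrum of a bounded
self-adjoint sequence in an ultraproduct is the Hausdorff limit of its spectra along
$\cU$. So (II) applies, and gives an isomorphism matching the two tuples. It maps
$W_i^0$ to $\fw_i$ in the corners cut out by $E_0$.

Since $\limsup p/n_i<1$, each $\fw_i$ is invertible in its corner, and hence so is
$W_i^0$. Inverses lie in the generated $C^*$-algebras. The isomorphism therefore maps
$\Har(\cP)-\Sigma$ to $\Sigma^{1/2}(\fh-1)\Sigma^{1/2}$, and these elements have the
same spectrum. As $\cU$ is arbitrary, the proposition holds for bounded entries. The
argument also shows that, for large $p$, the spectra of the $W_i^0$ lie in a compact
subinterval of $(0,\infty)$ that does not depend on the law of the entries.

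For general entries, fix $\epsilon>0$. Truncating, centering and rescaling produces
bounded variables $\xi_{jk}'$ with mean zero and variance one such that
$\BBE|\xi_{jk}-\xi_{jk}'|^2\le\epsilon^2$. Applying (III) to the real and imaginary
parts gives $\limsup\|Z-Z'\|/\sqrt T\le4\epsilon$ almost surely. Thus each $W_i^0$ is
eventually within $C\epsilon$ of its truncated version, with $C$ independent of
$\epsilon\in(0,1)$. For small $\epsilon$, all these matrices have spectra in a fixed
compact subinterval of $(0,\infty)$, where the harmonic mean is Lipschitz in operator
norm. The free model does not depend on the truncation, so letting $\epsilon\to0$ along
a sequence completes the proof.
\end{proof}

\end{document}
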